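\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
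\newtheorem{example}[thm]{Example}

\title[Brill--Noether for totally ramified covers]{A short proof of the Brill--Noether theorem for totally ramified covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C\to\PP^1$ be a general cover of degree $k$ with two points of total ramification. Aggarwal proved that the transmission loci of $C$ satisfy the analogues of the classical Brill--Noether theorems conjectured by Pflueger. We give a shorter, self-contained proof in the same generality. A line bundle with a given transmission permutation can be presented by $k$ effective divisors, and on a chain of elliptic curves such presentations form a transverse fiber product of Abel maps. Regeneration then follows from Hensel's lemma, without limit linear series.
\end{abstract}

\maketitle

\section{Introduction}

Brill--Noether theory describes the line bundles on a curve that have more sections than their degree requires. On a general curve the loci $W^r_d(C)$ have the expected dimension \cite{GH}, are smooth away from $W^{r+1}_d(C)$ \cite{Gie}, and are irreducible when their dimension is positive \cite{FL}. On a general degree $k$ cover of $\PP^1$ these statements fail, but they are recovered once line bundles are sorted by the splitting type of their pushforward \cite{CPJ,Lar,LLV}.

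For covers totally ramified at two points $p$ and $q$, Pflueger \cite{Pfl} introduced a finer stratification. Let $\wt\Sigma_k$ be the group of bijections $\tau\colon\ZZ\to\ZZ$ with $\tau(n+k)=\tau(n)+k$, and let $\Sigma_k$ be the subgroup on which $\sum_{j=0}^{k-1}(\tau(j)-j)=0$. There is a unique integer $\chi_\tau$ with $\tau+\chi_\tau\in\Sigma_k$. An \defi{inversion} of $\tau$ is a pair $m<n$ with $\tau(m)>\tau(n)$, and $\inv_k(\tau)$ is the number of classes of inversions under translation by $(k,k)$. Put
\[
s_\tau(a,b)=\#\{n\ge b:\tau(n)<a\}.
\]
For $C$ of genus $g$ and $d=g+\chi_\tau$, the \defi{transmission locus} of $\tau$ is
\[
W^\tau(C,p,q)=\{L\in\Pic^d(C): h^0(L((a-1)p-bq))\ge s_\tau(a,b)\text{ for all }a,b\in\ZZ\},
\]
with its determinantal scheme structure. Write $\mH_{k,g,2}$ for the stack of smooth twice-marked curves of genus $g$ with $kp\sim kq$. Our purpose is to give a simpler proof of the following theorem.

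\begin{thm}[Aggarwal {\cite[Theorem 1.1]{Agg}}]\label{thm:main}
Let $\tau\in\wt\Sigma_k$, and let $(C,p,q)\in\mH_{k,g,2}$ be general, with $p-q$ of order exactly $k$.
\begin{enumerate}
\item $W^\tau(C,p,q)$ is nonempty if and only if $g\ge\inv_k(\tau)$, and then it has pure dimension $g-\inv_k(\tau)$.
\item For $g=\inv_k(\tau)$, it has as many points as $\tau+d-g\in\Sigma_k$ has reduced words.
\item It is normal and Cohen--Macaulay. Its singular points lie in transmission loci $W^{\tau'}(C,p,q)\subset W^\tau(C,p,q)$ of codimension at least $2$.
\item For $g>\inv_k(\tau)$, it is irreducible.
\item If $g\ge\inv_k(\tau)$ and the characteristic does not divide $k$, then exactly one component of the universal transmission locus $\mW^\tau$ dominates the component $\mH$ of $\mH_{k,g,2}$ that contains $(C,p,q)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The word \emph{general} has the same meaning as in \cite[Remark 1.2]{Agg}. It refers to the component $\mH$ whose closure contains the elliptic chain $X$ of Section~\ref{sec:degeneration}. In characteristic $0$ or greater than $k$, no other component has $p-q$ of order $k$ \cite[Appendix A]{Agg}. We neither use nor reprove that supplementary result.
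\end{rmk}

\subsection{Proof technique and outline of the paper}
We keep the plan of Larson--Larson--Vogt \cite{LLV} and Aggarwal \cite{Agg}, which is to identify the flat limit of $W^\tau$ on a chain of elliptic curves. The hard step in both papers is regeneration: showing that the candidate line bundles on the chain really are limits. In \cite{Agg} this requires essential twists, non-colliding limit linear series, and a dimension count on a tower of frame spaces. Bud and Haburcak \cite{BudH} have since given inductive proofs in the case of one marked point.

We use divisors instead. For $\tau\in\Sigma_k$, a line bundle $L$ has transmission permutation $\tau$ if and only if
\[
L\cong\mO_C(D_j+jq-\tau(j)p),\qquad j=0,\dots,k-1,
\]
for some effective divisors $D_j$ that avoid $p$ and $q$. The tuples $(D_j)$ form a fiber product of Abel maps. On the chain this fiber product splits into one factor for each elliptic curve, and each factor is transverse. So the tuples deform (Theorem~\ref{thm:regeneration}). The multidegrees that occur are those used in \cite[Section 5]{Agg} to study a Petri map. Related ways of lifting divisors appear in tropical geometry \cite{CJP,JR}.

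The second simplification concerns smoothness. Following an idea of H.~Larson \cite{Lar}, we prove the Petri statement by degenerating an endomorphism of the pushforward. Our endomorphism is nilpotent, and as a result only one component of the chain has to be examined. One tangent space computation then covers both the open stratum and the strata of codimension one. The construction of Cartier divisors in \cite[Section 5]{Agg} is not needed.

For reducedness, Cohen--Macaulayness, connectedness and monodromy, \cite{Agg} appeals to the arguments of \cite{LLV}. We include short proofs of all four. The use of braid moves, the reduction of monodromy to genus $2$ and $3$, and the rational nodal curves used there come from \cite{LLV}; see also \cite{LV}. The description of the candidate limits is due to Pflueger \cite{Pfl}, and we reprove the part we need. Apart from standard facts on curves and Picard schemes, we quote only three basic properties of $\Sigma_k$, the shellability of subword complexes, and the irreducibility of the modular curve $Y_1(k)$.

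Section~\ref{sec:combinatorics} contains the preliminaries and Section~\ref{sec:degeneration} sets up the family. Section~\ref{sec:regeneration} identifies the flat limit and proves (1) and (2). Section~\ref{sec:smoothness} completes (3) and (4), and Section~\ref{sec:monodromy} proves (5).

\subsection{Conventions}
The ground field $K$ is algebraically closed, of any characteristic. We write $[k]=\{0,\dots,k-1\}$ and $\ell(\tau)=\inv_k(\tau)$. Congruences are modulo $k$, and we drop $p,q$ from the notation when they are clear. The case $g=0$, equivalently $k=1$, is trivial, so let $g\ge1$ and $k\ge2$. Tensoring with $\mO(-\chi_\tau p)$ identifies $W^\tau$ with $W^{\tau+\chi_\tau}$. We therefore assume that $\tau\in\Sigma_k$ and $d=g$.

Scheme structures are as follows. Let $M$ be a line bundle on a family of curves over $\Spec R$. Locally on the base there is a matrix $\gamma$, say with $c$ columns, such that $H^0(M\otimes N)=\ker(\gamma\otimes N)$ functorially in the $R$-module $N$. The locus $h^0\ge r$ is cut out by the minors of $\gamma$ of size $c-r+1$. Any such $\gamma$ gives the same ideal, namely a Fitting ideal of the module representing this functor. Its formation commutes with base change.

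\section{Combinatorics}\label{sec:combinatorics}

For $m\in\ZZ/k\ZZ$, let $\sigma_m\in\Sigma_k$ exchange $n$ and $n+1$ for all $n\equiv m$. We use the following facts from \cite{BB}.
\begin{itemize}
\item[(C1)] $\Sigma_k$ is a Coxeter group on the $\sigma_m$, with length function $\ell$ (Section 8.3).
\item[(C2)] We have $s_u\le s_w$ if and only if $u\le w$ in Bruhat order, that is, if and only if any given reduced word for $w$ contains a reduced word for $u$ (Theorems 8.3.7 and 2.2.2).
\item[(C3)] Two reduced words for the same element are joined by \defi{braid moves} (Theorem 3.3.1). These are $\sigma_m\sigma_{m'}\leftrightarrow\sigma_{m'}\sigma_m$ for $m-m'\not\equiv0,\pm1$, and $\sigma_m\sigma_{m+1}\sigma_m\leftrightarrow\sigma_{m+1}\sigma_m\sigma_{m+1}$ for $k\ge3$.
\end{itemize}

\subsection{Transmission permutations and divisors}
Let $(C,p,q)\in\mH_{k,g,2}$, and let $z$ be a function with divisor $kq-kp$.

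\begin{lem}\label{lem:basis}
Let $L\in\Pic^g(C)$ and $V=H^0(C\setminus\{p,q\},L)$. There are $w\in\Sigma_k$ and a basis $(\mu_n)_{n\in\ZZ}$ of $V$ such that
\[
\ord_q\mu_n=n,\qquad \ord_p\mu_n=-w(n),\qquad \mu_{n+k}=z\mu_n.
\]
Moreover, $w(n)$ is the least pole order at $p$ of an element of $V$ of order $n$ at $q$, and $h^0(L((a-1)p-bq))=s_w(a,b)$ for all $a,b$.
\end{lem}

\begin{proof}
Define $w(n)$ as this least pole order. It exists by Riemann--Roch and is at least $n-g$. Multiplication by $z$ shows that $w(n+k)=w(n)+k$, so we can choose $\mu_n$ attaining the minimum with $\mu_{n+k}=z\mu_n$. If $w(m)=w(n)$ with $m<n$, then subtracting a multiple of $\mu_n$ from $\mu_m$ contradicts minimality. Thus $w$ is injective, and by periodicity bijective.

If $\mu\in V$ has order $n$ at $q$, subtracting a multiple of $\mu_n$ raises that order without raising the pole order at $p$. For degree reasons this process reaches $0$, so the $\mu_n$ span $V$. Their orders are distinct at $q$ and distinct at $p$. Hence they are independent, and the order of a linear combination at either point is the least order of its terms. This gives the formula for $h^0$. Finally, for $N\gg0$ Riemann--Roch gives
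\[
kN=s_w(kN,0)=kN-\sum_{j\in[k]}\lfloor w(j)/k\rfloor,
\]
which says that $w\in\Sigma_k$.
\end{proof}

We call $(\mu_n)$ an \defi{adapted basis}. The permutation $\tau_L:=w$ is Pflueger's \defi{transmission permutation}. By (C2), $L\in W^\tau(C)$ if and only if $\tau_L\ge\tau$.

\begin{dfn}\label{dfn:Z}
Let $Z^\tau(C)$ be the scheme of tuples $(D_j)_{j\in[k]}$ of effective divisors on $C\setminus\{p,q\}$, with $\deg D_j=g+\tau(j)-j$, such that the $k$ line bundles
\[
\mO(D_j+jq-\tau(j)p)
\]
define the same point of $\Pic^g(C)$. We extend the indexing to $\ZZ$ by $D_{j+k}=D_j$.
\end{dfn}

\begin{lem}\label{lem:criterion}
The image of $Z^\tau(C)\to\Pic^g(C)$ is $\{L:\tau_L=\tau\}$. Each fiber is an open subset of a product of projective spaces.
\end{lem}

\begin{proof}
If $\tau_L=\tau$, the divisors of $\mu_0,\dots,\mu_{k-1}$ give a point over $L$. Conversely, a point over $L$ gives $\tau_L(j)\le\tau(j)$ for all $j\in[k]$, by the minimality in Lemma~\ref{lem:basis}. Both sides have the same sum over $[k]$, so $\tau_L=\tau$. The fiber is open in $\prod_j|L(\tau(j)p-jq)|$.
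\end{proof}

\begin{lem}\label{lem:elliptic}
Let $(E,p,q)$ have genus one, with $p-q$ of order $k$. Put $\Lambda_m=\mO_E((m+1)q-mp)$ for $m\in\ZZ/k\ZZ$. Then $\tau_{\Lambda_m}=\sigma_m$, and $\tau_L=1$ for every other $L\in\Pic^1(E)$. As schemes,
\[
Z^1(E)\cong\Pic^1(E)\setminus\{\Lambda_0,\dots,\Lambda_{k-1}\},\qquad Z^{\sigma_m}(E)\cong\mathbb{A}^1 .
\]
\end{lem}

\begin{proof}
The Abel map $E\to\Pic^1(E)$ is an isomorphism. The unique point of $|L(jp-jq)|$ is $q$ exactly when $L=\Lambda_j$, and it is $p$ exactly when $L=\Lambda_{j-1}$. This describes $Z^1(E)$.

On $Z^{\sigma_m}(E)$ the divisor $D_{m+1}$ has degree $0$, which forces $L=\Lambda_m$ scheme-theoretically. For $j\not\equiv m,m+1$ the point $D_j$ is then determined, and it avoids $p$ and $q$ because the $\Lambda$'s are distinct. The divisor $D_m$ is any member of the pencil $|p+q|$ other than $p+q$. The values of $\tau_L$ follow from Lemma~\ref{lem:criterion}.
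\end{proof}

\subsection{Demazure product}
The next lemma is the easy half of Pflueger's min-plus formula for the Demazure product; see \cite[Section 2]{Pfl}.

\begin{lem}\label{lem:demazure}
Let $w_1,\dots,w_g\in\{1,\sigma_0,\dots,\sigma_{k-1}\}$. Suppose that
\[
s_\tau(l_g,l_0)\le\sum_{i=1}^g s_{w_i}(l_i,l_{i-1})\qquad\text{for all }l_0,\dots,l_g\in\ZZ.
\]
Then the word $w_g\cdots w_1$ contains a reduced word for $\tau$.
\end{lem}

\begin{proof}
Put $u_0=1$, and let $u_i$ be the larger of $u_{i-1}$ and $w_iu_{i-1}$ in Bruhat order. Then $w_g\cdots w_1$ contains a reduced word for $u_g$, so it is enough to prove $s_\tau\le s_{u_g}$. This follows by iteration if, for all $i,a,b$, some $l$ satisfies
\[
s_{w_i}(a,l)+s_{u_{i-1}}(l,b)\le s_{u_i}(a,b).
\]
Write $u=u_{i-1}$. If $w_i\ne\sigma_{a-1}$, take $l=a$; the left side is $s_u(a,b)$. Let $w_i=\sigma_{a-1}$. If $u^{-1}(a-1)\ge b$, take $l=a-1$; the left side is $1+s_u(a-1,b)=s_u(a,b)$. Otherwise take $l=a+1$; the left side is $s_u(a+1,b)=s_{w_iu}(a,b)$.
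\end{proof}

\subsection{Rectangles}
To an inversion $(m,n)$ of $w\in\Sigma_k$ we attach the rectangle
\[
R(m,n)=\{(a,b)\in\ZZ^2: w(n)<a\le w(m),\ m<b\le n\}.
\]

\begin{lem}\label{lem:rectangle}
Let $\tau\le w$ with $\ell(w)\le\ell(\tau)+1$. For at least $\ell(\tau)$ classes of inversions $(m,n)$ of $w$, the rectangle $R(m,n)$ contains a point at which $s_w=s_\tau$.
\end{lem}

\begin{proof}
We may assume $\ell(w)=\ell(\tau)+1$. Call an inversion \emph{bad} if $s_w>s_\tau$ on all of its rectangle. We show that at most one class is bad. Neither side length $n-m$ or $w(m)-w(n)$ is divisible by $k$. Call the inversion \emph{thin} if one of them is less than $k$.

Let $t\in\Sigma_k$ exchange $m+ik$ and $n+ik$ for all $i$. Directly from the definition,
\[
s_w-s_{wt}=\sum_{i\in\ZZ}\mathbf{1}_{R(m+ik,\,n+ik)}.
\]
For a thin inversion these rectangles are disjoint. If it is also bad, then $\tau\le wt<w$, and so $\tau=wt$. Hence at most one class is thin and bad.

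If $(m,n)$ is bad and not thin, then $(m,n-k)$ and $(m,n+k)$ are inversions, and
\[
R(m,n\pm k)\subset R(m,n)\cup R(m\pm k,n\pm k).
\]
So both are bad. Continuing in each direction, we reach thin bad inversions $(m,n')$ and $(m,n'')$ with $n'<n<n''$. They lie in different classes, which is a contradiction.
\end{proof}

\section{Degeneration}\label{sec:degeneration}

\subsection{The family}
Let $\mM\subset\oo{\mM}_{g,2}$ be the open substack of chains $Y^1\cup_{p^1}\dots\cup_{p^{r-1}}Y^r$ of irreducible, possibly nodal, curves, with $q=p^0\in Y^1$ and $p=p^r\in Y^r$. On $Y^i$ the points $p^i$ and $p^{i-1}$ play the roles of $p$ and $q$. A \defi{twist} of a line bundle $M$ on such a chain is a line bundle with restrictions
\[
M|_{Y^i}(l_ip^i-l_{i-1}p^{i-1}),\qquad l_i\in\ZZ,\quad l_0=l_r=0.
\]
Twisting works in families: \'etale locally on $\mM$, it is given by Cartier divisors of the universal curve lying over the boundary.

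A line bundle of degree $g$ has exactly one twist whose degree on each $Y^i$ is the arithmetic genus of $Y^i$. Let $\mJ\to\mM$ be the relative Picard space of this multidegree. It is smooth and separated of relative dimension $g$, and proper over the curves of compact type. Let $\mT\subset\mM$ be the closed substack on which the multidegree zero twist of $\mO(kp-kq)$ is trivial. It is locally cut out by $g$ equations, and its smooth curves form $\mH_{k,g,2}$.

\begin{lem}\label{lem:moduli}
Let $Y$ be a chain of $g$ curves of arithmetic genus one, with each $p^i-p^{i-1}$ of order $k$. Then $\mT$ is smooth of dimension $2g-1$ at $Y$, and the smoothing parameters of $p^1,\dots,p^{g-1}$ belong to a system of local coordinates on $\mT$.
\end{lem}

\begin{proof}
It suffices to show that the $g$ equations have independent differentials on the deformations preserving these nodes. There the $i$-th equation involves only $Y^i$, so we may assume $g=1$. Let $z$ have divisor $kq-kp$. It is not a proper power, since $p-q$ has order $k$, and therefore $dz\ne0$. A deformation in $H^1(T_Y(-p-q))$ moves $\mO(kp-kq)$, up to sign, by its image under the map induced by
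\[
T_Y(-p-q)\to\mO_Y,\qquad \xi\mapsto\xi(z)/z.
\]
This sheaf map is generically surjective, so it is surjective on $H^1$.
\end{proof}

Fix such a chain $X=E^1\cup\dots\cup E^g$ with every $E^i$ smooth. It lies on a unique component $\oo\mH$ of $\mT$, and $\mH$ is the dense open substack of smooth curves in $\oo\mH$.

Let $B=\Spec K[[t]]$. Since $K((t))$ has infinite transcendence degree over $K$, we can substitute algebraically independent power series of order one for \'etale coordinates as in Lemma~\ref{lem:moduli}. We obtain a family $\mX\to B$ with regular total space, sections $p$ and $q$, and special fiber $X$. Its generic fiber lies over the generic point of $\mH$.

\emph{From now on $C$ is the geometric generic fiber of $\mX$.} By specialization, $p-q$ has order exactly $k$ on $C$. Statements (1)--(4) are constructible conditions on the curve, so it suffices to prove them for $C$.

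\subsection{Transmission loci on the special fiber}
The special fiber of $\mJ_B$ is $\prod_i\Pic^1(E^i)$; we write its points as $L=(L^1,\dots,L^g)$. Let $\mL$ be a Poincar\'e bundle on $\mX\times_B\mJ_B$. Impose on $\mJ_B$ the conditions
\[
h^0\big(\mL((a-1)p-bq+F)\big)\ge s_\tau(a,b)
\]
for all $a,b\in\ZZ$ and all divisors $F$ on $\mX$ supported on $X$. The resulting closed subscheme has geometric generic fiber $W^\tau(C)$. Call its special fiber $W^\tau(X)$. Let $\oo W$ be the schematic closure of its generic fiber. Then $\oo W$ is flat and proper over $B$, and its special fiber $\oo W_0$ is a closed subscheme of $W^\tau(X)$.

\begin{dfn}
A \defi{$\tau$-word} is a sequence $Q=(w_1,\dots,w_g)$ in $\{1,\sigma_0,\dots,\sigma_{k-1}\}$ such that $w_g\cdots w_1$ becomes a reduced word for $\tau$ when the letters $1$ are erased. We set
\[
W_Q=\{L:\tau_{L^i}=w_i\text{ whenever }w_i\ne1\}.
\]
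\end{dfn}

By Lemma~\ref{lem:elliptic}, $W_Q$ is a product of $\ell(\tau)$ points and $g-\ell(\tau)$ elliptic curves.

\begin{lem}\label{lem:upper}
Every point of $W^\tau(X)$ lies in $W_Q$ for some $\tau$-word $Q$.
\end{lem}

\begin{proof}
Let $L\in W^\tau(X)$ and $l_0,\dots,l_g\in\ZZ$. Take the twist $M$ of $L((l_g-1)p-l_0q)$ that restricts to $L^i(l_ip^i-l_{i-1}p^{i-1})$ for $i<g$. Restricting sections to $E^g,E^{g-1},\dots,E^1$ in turn gives
\[
s_\tau(l_g,l_0)\le h^0(M)\le h^0(M|_{E^g})+\sum_{i<g}h^0(M|_{E^i}(-p^i))=\sum_{i=1}^g s_{\tau_{L^i}}(l_i,l_{i-1}).
\]
Now apply Lemmas~\ref{lem:elliptic} and~\ref{lem:demazure}.
\end{proof}

\section{Regeneration}\label{sec:regeneration}

\subsection{Set-theoretic regeneration}
Definition~\ref{dfn:Z} makes sense for every chain in $\mT$. We ask that the $D_j$ avoid $p$, $q$ and the nodes, and that the bundles $\mO(D_j+jq-\tau(j)p)$ give the same point of $\mJ$ after twisting. This defines $\mZ^\tau\to\mT$, together with a map $\mZ^\tau\to\mJ$.

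These spaces are compatible with gluing. Suppose that $Y$ is obtained by identifying the point $p$ of a chain $Y'$ with the point $q$ of a chain $Y''$, and call the new node $x$. For $u,v\in\Sigma_k$ we have a map
\begin{equation}\label{eq:glue}
Z^u(Y')\times Z^v(Y'')\to Z^{vu}(Y),\qquad D_j=D'_j+D''_{u(j)}.
\end{equation}
Indeed, for divisors of these degrees, $\mO(D_j+jq-vu(j)p)$ has a twist with restrictions
\[
\mO_{Y'}\big(D'_j+jq-u(j)x\big)\quad\text{and}\quad\mO_{Y''}\big(D''_{u(j)}+u(j)x-vu(j)p\big),
\]
whose degrees are the genera of $Y'$ and $Y''$. As $j$ runs through the residues modulo $k$, so does $u(j)$. Thus \eqref{eq:glue} is an isomorphism onto the open and closed subscheme on which the $D_j$ have the given degrees on $Y'$ and $Y''$. The map is also defined when $Y'$ and $Y''$ vary in families.

In particular, each $\tau$-word $Q$ gives an open and closed subscheme
\[
Z_Q=\prod_{i=1}^gZ^{w_i}(E^i)\subset Z^\tau(X).
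\]
By Lemma~\ref{lem:elliptic}, $Z_Q$ is smooth and irreducible of dimension $g$, and its image is a dense subset of $W_Q$.

\begin{example}
Let $k=3$, $g=2$ and $Q=(\sigma_0,\sigma_1)$, so that $\tau$ sends $0,1,2$ to $2,0,1$. The divisors $D_0,D_1,D_2$ have bidegrees $(2,2)$, $(0,1)$, $(1,0)$. The two zeros fix $L^1$ and $L^2$, and $D_0$ moves in a pencil on each component.
\end{example}

\begin{thm}\label{thm:regeneration}
The map $\mZ^\tau\to\mT$ is smooth along $Z_Q$, and $W_Q\subset\oo W_0$.
\end{thm}

\begin{proof}
The space of all tuples $(D_j)$ is smooth over $\mT$ of relative dimension $\sum_j(g+\tau(j)-j)=kg$. Inside it, $\mZ^\tau$ is locally cut out by $(k-1)g$ equations. Since $Z_Q$ is smooth of dimension $g$, these equations have independent differentials on the fiber at each point of $Z_Q$. This proves smoothness.

By Hensel's lemma, each closed point of $Z_Q$ extends to a section over $B$. By Lemma~\ref{lem:criterion}, the generic point of that section gives a line bundle in $W^\tau(C)$. So $\oo W_0$ contains the image of $Z_Q$, and hence $W_Q$.
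\end{proof}

\subsection{Reducedness and Cohen--Macaulayness}
The next statement also follows from \cite[Theorem 7.5]{LLV}. We prove it by inspecting the minors.

\begin{lem}\label{lem:reduced}
The scheme $W^\tau(X)$ is reduced.
\end{lem}

\begin{proof}
Work over the completed local ring $K[[x_1,\dots,x_g]]$ of $\prod_i\Pic^1(E^i)$ at a closed point, where $x_i$ is a parameter on the $i$-th factor. Let $M$ be one of the families of line bundles on $X$ used to define $W^\tau(X)$. An ideal generated by squarefree monomials is radical. So it suffices to find a matrix computing $H^0(M)$ whose nonzero minors are unit multiples of squarefree monomials.

A section of $M$ is a collection of sections on the $E^i$ that agree at the nodes. We take one row for each node. The columns contributed by $E^i$ record, with signs, the values of sections at the nodes. They depend on $\delta=\deg M|_{E^i}$ as follows.
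\begin{itemize}
\item If $\delta<0$, there are no columns.
\item If $\delta=1$, there is one column, given by a generator of $H^0(M|_{E^i})$. The value of this generator at a point $y\in E^i$ cuts out the reduced point $\mO(y)$ of $\Pic^1(E^i)$. So among its values at distinct points at most one is not a unit, and that one is a unit times $x_i$.
\item If $\delta=0$, choose $y\ne p^{i-1},p^i$ and regard sections as sections of $M|_{E^i}(y)$ that vanish at $y$. This gives one column as in the previous case, with a new row for the value at $y$.
\item If $\delta\ge2$, choose a basis of sections whose first member has unit values at $p^{i-1}$ and $p^i$, whose second member vanishes at $p^{i-1}$, and whose other members vanish at both points. The value of the second member at $p^i$ is a unit if $\delta\ge3$. If $\delta=2$ it is a unit or a unit times $x_i$, by the case of degree one.
\end{itemize}
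Each nonzero entry is thus a unit or a unit times some $x_i$, and each $x_i$ occurs at most once. Form the bipartite graph that joins a row to a column when their common entry is nonzero. Each $E^i$ contributes at most one column with more than one nonzero entry, and $X$ is a chain, so this graph is a forest. A forest has at most one perfect matching. Hence the expansion of any minor has at most one nonzero term, as required.
\end{proof}

By Lemma~\ref{lem:upper} and Theorem~\ref{thm:regeneration}, the schemes $\oo W_0\subset W^\tau(X)$ both have support $\bigcup_QW_Q$. Lemma~\ref{lem:reduced} now gives an equality of reduced schemes
\begin{equation}\label{eq:limit}
\oo W_0=W^\tau(X)=\bigcup_QW_Q.
\end{equation}

We use the following theorem of Knutson and Miller \cite[Theorem 2.5]{KM}. Fix an element of a Coxeter group and a word in the generators, and consider the subwords that are reduced words for that element. Their complements are the facets of a shellable simplicial complex, the \defi{subword complex}. Its Stanley--Reisner ring is therefore Cohen--Macaulay over every field \cite[Theorem 5.1.13]{BH}.

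\begin{cor}\label{cor:cm}
Parts (1) and (2) of Theorem~\ref{thm:main} hold, and $W^\tau(C)$ is Cohen--Macaulay.
\end{cor}

\begin{proof}
In the coordinates $x_i$ at a point $L$, the $W_Q$ through $L$ are coordinate subspaces. They correspond to the reduced words for $\tau$ inside $\tau_{L^g}\cdots\tau_{L^1}$. By \eqref{eq:limit}, the completed local ring of $\oo W_0$ at $L$ is a power series ring over the completed Stanley--Reisner ring of a subword complex. So $\oo W_0$ is Cohen--Macaulay. It has pure dimension $g-\ell(\tau)$, and it is nonempty exactly when $g\ge\ell(\tau)$. These properties pass to $W^\tau(C)$, because $\oo W$ is flat and proper over $B$.

If $g=\ell(\tau)$, then $\oo W$ is finite and flat with reduced special fiber. It is therefore a disjoint union of sections, one for each reduced word.
\end{proof}

\subsection{Connectedness}

\begin{cor}\label{cor:connected}
If $g>\ell(\tau)$, then $W^\tau(C)$ is connected.
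\end{cor}

\begin{proof}
The loci $W_Q$ and $W_{Q'}$ meet if $Q$ and $Q'$ agree at every position where neither has the letter $1$. This holds if they differ by one of the following replacements of consecutive letters:
\[
(\sigma,1)\leftrightarrow(1,\sigma),\qquad(\sigma,\sigma',1)\leftrightarrow(1,\sigma',\sigma),\qquad(\sigma,\sigma',\sigma,1)\leftrightarrow(1,\sigma',\sigma,\sigma').
\]
Every $\tau$-word contains a letter $1$. The first replacement moves such letters freely, and the other two carry out the braid moves. By (C3) and \eqref{eq:limit}, $\oo W_0$ is connected and reduced, so $h^0(\mO_{\oo W_0})=1$. By semicontinuity, $h^0(\mO_{W^\tau(C)})=1$.
\end{proof}

\section{Smoothness}\label{sec:smoothness}

Let $L\in\Pic^g(C)$ have transmission permutation $w$ and adapted basis $(\mu_n)$. Let $A$ be the ring of regular functions on $C\setminus\{p,q\}$. For $h\in A$ write
\[
h\mu_n=\sum_mh_{mn}\mu_m,
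\]
so that $h_{m+k,n+k}=h_{mn}$. The Petri statement takes the following form.

\begin{prop}\label{prop:petri}
The $\ell(w)$ functionals $h\mapsto h_{mn}$ on $A$, one for each class of inversions $(m,n)$ of $w$, are linearly independent.
\end{prop}

\begin{proof}
\textbf{Step 1: a relation gives an endomorphism.} Suppose that $\sum_{m\in[k]}\sum_nc_{mn}h_{mn}=0$ for all $h$, where the $c_{mn}=c_{m+k,n+k}$ are supported on inversions and not all zero. Define
\[
\phi(\mu_m)=\sum_nc_{mn}\mu_n.
\]
This endomorphism of $V$ commutes with $z$, and lowers neither $\ord_q$ nor $\ord_p$. It is nilpotent, because $n-w(n)$ is bounded and $n-w(n)>m-w(m)$ for each inversion.

The data $L$, $\mu_n$, $c_{mn}$ are defined over a finite extension $F$ of $K((t))$, and we work over $F$. Extend $\phi$ to the rational sections of $L$, which form a vector space over $F(z)$ with basis $\mu_0,\dots,\mu_{k-1}$. The relation says that the Laurent polynomial $\tr(\phi h)$ has constant term zero for each $h\in A$. Applying this to all $z^ih$ and using $F(z)$-linearity, we get
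\begin{equation}\label{eq:trace}
\tr(\phi h)=0\qquad\text{for every rational function }h.
\end{equation}

\textbf{Step 2: restriction to one component.} Let $\mX'$ be the base change of $\mX$ to the valuation ring of $F$. It is normal, with special fiber $X$. Since $\mJ_B$ is proper, $L$ extends to a line bundle $\mL'$ on $\mX'$ whose restrictions $L^i$ have degree one. Let $v_i$ be the order of vanishing along $E^i$.

On $\mX$, rescale $z$ by a power of $t$ so that it restricts to a nonzero rational function $z_i$ on $E^i$. The divisor of $z_i$ is supported on $p^{i-1}$ and $p^i$. The orders of $z_i$ and $z_{i+1}$ at $p^i$ are opposite, and $z_1$ has order $k$ at $p^0$. Hence $z_i$ has divisor $kp^{i-1}-kp^i$.

The residue field of $v_i$ on $F(z)$ is $K(z_i)$, and the rational sections of $L^i$ have dimension $k$ over it. Lift a basis of them to rational sections $\beta_1,\dots,\beta_k$ of $\mL'$. Then $v_i(\sum f_r\beta_r)=\min_rv_i(f_r)$ for $f_r\in F(z)$. In particular the $\beta_r$ form a basis over $F(z)$.

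Multiply $\phi$ by a power of a uniformizer of $F$ so that, for every $i$, its matrix in the $i$-th basis is $v_i$-integral, and for some $i$ that matrix has nonzero reduction. Fix such an $i$. Now $\phi$ lowers none of $v_1,\dots,v_g$. It induces a nonzero nilpotent $K(z_i)$-linear endomorphism $\bar\phi$ of the rational sections of $L^i$. Since rational functions on $E^i$ lift, $\bar\phi$ satisfies \eqref{eq:trace}.

\textbf{Step 3: $\bar\phi$ respects orders of vanishing.} Put $E^0=q$ and $E^{g+1}=p$, viewed as divisors on $\mX$. Let $\alpha_{i-1},\alpha_{i+1}$ be integers with sum at least $2$, and let $\alpha_i=0$. Consider
\[
M=\mL'\Big(\sum_{j=0}^{g+1}\alpha_jE^j\Big),
\]
where the divisors are pulled back from $\mX$. Working outward from $E^i$, choose the remaining $\alpha_j$ so that $M$ has degree at least $3$ on every component of $X$. Then $H^1(X,M)=0$, and both maps
\[
H^0(\mX',M)\to H^0(X,M)\to H^0\big(E^i,L^i(\alpha_{i-1}p^{i-1}+\alpha_{i+1}p^i)\big)
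\]
are surjective. By normality, the first space is the subset of $V$ defined by lower bounds on $\ord_q$, $\ord_p$ and the $v_j$. So $\phi$ preserves it, and $\bar\phi$ preserves the last space. Now take $\alpha_{i+1}$ large with $\alpha_{i-1}$ fixed, and vice versa. We find that $\bar\phi$ preserves the sections regular away from $p^{i-1}$ and $p^i$, and lowers their order at neither point.

\textbf{Step 4: genus one.} Let $(\bar\mu_n)$ be an adapted basis for $L^i$. By Step 3, $\bar\phi(\bar\mu_m)$ is a combination of $\bar\mu_m$ and the $\bar\mu_n$ for which $(m,n)$ is an inversion of $\tau_{L^i}$. The coefficient of $\bar\mu_m$ vanishes because $\bar\phi$ is nilpotent. By Lemma~\ref{lem:elliptic} there is at most one class of inversions, so $\bar\phi$ has rank one over $K(z_i)$. Write $\bar\phi=\lambda(\cdot)\,\nu$, with $\lambda$ a nonzero functional and $\nu$ a nonzero rational section. Then $0=\tr(\bar\phi h)=\lambda(h\nu)$ for all $h\in K(E^i)$. But every rational section has the form $h\nu$, so $\lambda=0$. This is a contradiction.
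\end{proof}

\begin{thm}\label{thm:smooth}
The scheme $W^\tau(C)$ is smooth at each of its points $L$ with $\ell(\tau_L)\le\ell(\tau)+1$.
\end{thm}

\begin{proof}
Put $w=\tau_L$, and compute cohomology with the affine cover $C\setminus\{p\}$, $C\setminus\{q\}$. Then $A$ surjects onto $H^1(\mO_C)=T_L\Pic^g(C)$. For $M=L((a-1)p-bq)$, the spaces $H^0(M)$ and $H^1(M)$ have bases
\[
\{\mu_n:n\ge b,\ w(n)<a\}\quad\text{and}\quad\{\mu_m:m<b,\ w(m)\ge a\}.
\]
Cup product with the class of $h\in A$ is the map $H^0(M)\to H^1(M)$ with entries $h_{mn}$.

Suppose that the class of $h$ is tangent to $W^\tau(C)$. If $h^0(M)=s_w(a,b)$ equals $s_\tau(a,b)$, then this cup product vanishes, by the usual description of the tangent space to a determinantal locus. So $h_{mn}=0$ whenever $R(m,n)$ contains a point at which $s_w=s_\tau$. By Lemma~\ref{lem:rectangle} and Proposition~\ref{prop:petri}, these are at least $\ell(\tau)$ independent conditions on $h$. Thus $\dim T_LW^\tau(C)\le g-\ell(\tau)$, and Corollary~\ref{cor:cm} gives smoothness.
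\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and (4)]
A singular point $L$ lies in $W^{\tau_L}(C)\subset W^\tau(C)$, which has codimension $\ell(\tau_L)-\ell(\tau)\ge2$. Only finitely many such loci occur, since $\ell(\tau_L)\le g$. As $W^\tau(C)$ is Cohen--Macaulay, it is normal by Serre's criterion. For $g>\ell(\tau)$ it is also connected by Corollary~\ref{cor:connected}, and hence irreducible.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

Assume that the characteristic does not divide $k$. For $g>\ell(\tau)$, part (5) follows from part (4). So let $g=\ell(\tau)$.

\subsection{Reduction to braid moves}
Every point of $W^\tau(C)$ now has transmission permutation $\tau$, by part (1). By Lemma~\ref{lem:criterion}, $Z^\tau(C)\to W^\tau(C)$ is surjective with irreducible fibers. So the components of $\mW^\tau$ that dominate $\mH$ correspond bijectively to those of $\mZ^\tau$.

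By Lemma~\ref{lem:moduli} and Theorem~\ref{thm:regeneration}, exactly one component $\mZ_Q$ of $\mZ^\tau$ meets $Z_Q$. It contains $Z_Q$ and dominates $\oo\mH$. Every dominating component arises in this way. Indeed, $\oo W$ is a disjoint union of sections indexed by the words $Q$, and the section indexed by $Q$ lifts to a section through $Z_Q$. Part (5) is therefore equivalent to the statement that all the $\mZ_Q$ coincide.

By (C3), we need only compare words $Q$ and $Q'$ that differ by one braid move. The move takes place on a subchain $X'$ of $r\in\{2,3\}$ elliptic curves. Let $u$ be the product of the $r$ letters involved, and suppose that (5) holds for $u$ in genus $r$. Then one irreducible component of $\mZ^u$ contains the two subschemes of $Z^u(X')$ given by the two sides of the move. Using \eqref{eq:glue}, attach to each of its points the remaining curves $E^i$, each with a fixed point of $Z^{w_i}(E^i)$. The image is an irreducible subset of $\mZ^\tau$ that meets both $Z_Q$ and $Z_{Q'}$. Hence $\mZ_Q=\mZ_{Q'}$.

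\subsection{Genus two and three}
Two cases remain. In each of them $W^\tau(C)$ has two points, by part (2), and we define a line bundle $N$ of degree $2$:
\begin{itemize}
\item[(a)] $g=2$ and $\tau=\sigma_m\sigma_{m'}$ with $n:=m-m'\not\equiv0,\pm1$. Put $N=\omega(np-nq)$.
\item[(b)] $g=3$ and $\tau=\sigma_m\sigma_{m+1}\sigma_m$ with $k\ge3$. Put $N=\omega(-p-q)$.
\end{itemize}
On an irreducible curve we always have $h^0(N)\ge1$. Let $U$ be the open substack of the smooth locus of $\oo\mH$ consisting of irreducible curves with $h^0(N)=1$. The unique divisors of $|N|$ form a finite flat double cover $\Gamma\to U$.

\begin{lem}\label{lem:double}
The stack $\Gamma$ is nonempty and irreducible.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $k$-th root of unity. Let $a_1,\dots,a_g$ be indeterminates, with elementary symmetric functions $e_1,\dots,e_g$. Take $\PP^1$ with coordinate $y$, put $q=0$ and $p=\infty$, and identify $a_i$ with $\zeta a_i$ for each $i$. The resulting nodal curve $Y$ is defined over $K(e_1,\dots,e_g)$. It lies in $\mT$, because $y^k$ descends to it.

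We first check that $Y$ is a smooth point of $\oo\mH$. Setting $a_i=\epsilon^{-i}$ and letting $\epsilon\to0$ specializes $Y$ to a chain of $g$ copies of $\PP^1/(1\sim\zeta)$, which is a chain as in Lemma~\ref{lem:moduli}. In characteristic not dividing $k$, the moduli space of elliptic curves with a point of order $k$ is irreducible \cite[IV.5]{DR}. Its closure contains the nodal cubics with such a point, by Lemma~\ref{lem:moduli} for $g=1$. So the chains of Lemma~\ref{lem:moduli} form an irreducible subset of the smooth locus of $\mT$, and this subset contains $X$. The claim follows.

If $\Gamma$ were reducible, then $\Gamma\to U$ would have a section, since $U$ is normal. It thus suffices to show that $h^0(Y,N)=1$ and that the divisor of $|N|$ has no point over $K(e_1,\dots,e_g)$.

Put $P=\prod(y-a_i)$, $\wt P=\prod(y-\zeta a_i)$ and $\rho(y)=y/\zeta$. Let $\psi$ be a differential with simple poles at the $a_i$ and no other poles outside $\{0,\infty\}$. Then $\eta=\psi-\rho^*\psi$ has opposite nonzero residues at $a_i$ and $\zeta a_i$. So $\eta$ is a section of $\omega_Y$ on $Y\setminus\{p,q\}$ that vanishes at no node.

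In case (a), $\mO_Y(np-nq)$ is nontrivial because $\zeta^n\ne1$, so $h^0(N)=1$. Taking $\psi=y^n\,dy/P$ gives the section $\eta=y^nG\,dy/(P\wt P)$ of $N$, where
\[
G=\wt P-\zeta^{1-n}P.
\]
The coefficients of $y^2$ and of $e_2$ in $G$ are the nonzero constants $1-\zeta^{1-n}$ and $\zeta^2-\zeta^{1-n}$. So $G$ is quadratic in $y$ and irreducible in $K[e_1,e_2,y]$.

In case (b), the sections of $\omega_Y$ are the forms $\sum c_i\,dy/((y-a_i)(y-\zeta a_i))$. Vanishing at $p$ and $q$ imposes the independent conditions $\sum c_i=\sum c_ia_i^{-2}=0$, so $h^0(N)=1$. Take $\psi=y(y-e_1)\,dy/P$. It vanishes at $0$ and equals $(1+O(y^{-2}))\,dy/y$ at $\infty$, so $\eta$ is a section of $N$. Expanding gives $\eta=(\zeta-1)\,yG\,dy/(P\wt P)$, where
\[
G=\big((1+\zeta)y-\zeta e_1\big)\big(e_2y-(1+\zeta)e_3\big)+\zeta e_3y.
\]
Since $1+\zeta\ne0$, this is quadratic in $y$, and it has degree one in $e_1$ with coprime coefficients. So $G$ is irreducible in $K[e_1,e_2,e_3,y]$.

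In both cases Gauss's lemma shows that $G=0$ is a closed point of degree two over $K(e_1,\dots,e_g)$. As $\deg N=2$, it is the whole divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
It remains to treat (a) and (b). Let $L\in W^\tau(C)$. In case (a), Lemma~\ref{lem:criterion} gives points $x$ and $x'$ with
\[
L\cong\mO(x+(m+1)q-mp)\cong\mO(x'+(m'+1)q-m'p).
\]
Then $N(-x)\cong\omega(-x')$ has a section. In case (b), the same lemma gives a point $x$ with $L\cong\mO(x+(m+2)q-mp)$. Here $h^0(\mO(x+p+q))=s_\tau(m+2,m+1)=2$, so $N(-x)$ has a section by Riemann--Roch.

In both cases $L$ and $x$ determine each other. Thus $L\mapsto x$ defines a map from $\mW^\tau$ to $\Gamma$ over the generic point of $\mH$ that is injective on the geometric fiber. It is bijective there, since $W^\tau(C)$ has two points. By Lemma~\ref{lem:double}, exactly one component of $\mW^\tau$ dominates $\mH$.
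\end{proof}

\end{document}
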